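\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Strict concavity of the half-Laplacian torsion function]
{A Short Proof of Strict Concavity of the Half-Laplacian Torsion Function in Bounded Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Li and Shi proved that the torsion function of the restricted half-Laplacian has a negative definite Hessian in every bounded convex domain. We give a short proof that works directly in the given domain. For a concave function $v$, polar coordinates in the region under the graph show that $v\,(-\Delta)^{1/2}v$ is convex along flat pieces of the graph. The maximum principle then forces the torsion function to equal its concave envelope. The same inequality shows that concavity survives a small compactly supported perturbation, and this makes the Hessian negative definite. No harmonic extension, boundary expansion, continuation argument, or approximation of the domain is needed.
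\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$ be a bounded open set and write $L=(-\Delta)^{1/2}$. The torsion function $u_D$ of $D$ for this operator solves
\begin{equation}\label{eq:torsion}
 \begin{cases}
 Lu=1&\text{in }D,\\
 u=0&\text{in }D^c,
 \end{cases}
 \qquad
 Lf(x)=c_n\,\PV\!\int_{\R^n}\frac{f(x)-f(y)}{|x-y|^{n+1}}\dd y,
\end{equation}
with $c_n=\Gamma((n+1)/2)/\pi^{(n+1)/2}$. In probabilistic terms, $u_D(x)$ is the mean time that the isotropic Cauchy process needs to leave $D$ from $x$ \cite{Getoor1961}. Matrix inequalities are meant in the sense of quadratic forms. The purpose of this note is to give an elementary proof that $D^2u_D<0$ when $D$ is convex.

The classical model is the problem $-\Delta u=1$ with zero boundary values, whose solution in a bounded convex domain has a concave square root. This is due to Makar-Limanov \cite{MakarLimanov1971} in the plane and to Borell \cite{Borell1985} and Kennington \cite{Kennington1985} in general. For local equations, such results follow from the concavity maximum principles of Korevaar and Kennington \cite{Korevaar1983,Kennington1985}, or from the envelope method of Alvarez--Lasry--Lions \cite{ALL1997}. Nondegeneracy of the Hessian is usually obtained separately, from a constant-rank theorem \cite{CaffarelliFriedman1985,KorevaarLewis1987}. An obstacle to using these methods for \eqref{eq:torsion} is that $L$ acts on the zero extension of a function, and this extension is not concave on $\R^n$.

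Kulczycki \cite{Kulczycki2017} proved that $u_D$ is concave in bounded convex planar domains by studying the Hessian of its harmonic extension. Li and Shi \cite{LiShi2026} obtained the following theorem in all dimensions.

\begin{theorem}[Li--Shi]\label{thm:main}
If $D\subset\R^n$, $n\ge2$, is a bounded convex domain, then the weak solution $u_D$ of \eqref{eq:torsion} is of class $C^\infty$ in $D$ and satisfies
\begin{equation}\label{eq:main}
 D^2u_D(x)<0\qquad(x\in D).
\end{equation}
In particular, $u_D$ is strictly concave along each nondegenerate segment in $D$.
\end{theorem}

The proof in \cite{LiShi2026} follows the inertia of the extended Hessian along a path of domains issuing from the ball. It relies on Schauder theory in slit domains \cite{DeSilvaSavin2015} and on theorems of Gleason--Wolff \cite{GleasonWolff1991}. Liu, Shi and Zhang \cite{LiuShiZhang2026} found a second proof, which gives more: for every $0<\alpha<2$, the torsion function $u$ of $(-\Delta)^{\alpha/2}$ satisfies $D^2(u^{1/\alpha})<0$. They exclude null directions of a semidefinite Hessian by an integral identity. Concavity itself is obtained by continuation in $\alpha$ from $\alpha=2$, which requires boundary regularity and boundary Hessian estimates uniform in $\alpha$. Both proofs treat smooth uniformly convex domains first and end with an exhaustion.

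The proof given here concerns only $\alpha=1$ and rests on one inequality. Let $v$ be concave on $\overline D$ and zero outside $D$, and let $K\subset\R^{n+1}$ be the convex body under its graph. Move the point $(x,v(x))$ to the origin and rescale $K$ by the factor $1/v(x)$. Up to an infinite constant, $-Lv(x)$ is the mass of the new body for the measure $c_n|h|^{-n-1}\dd h\dd t$ on $\R^n\times\R$. The radial part of this measure is $\mathrm{d}r/r$, so the mass is an integral of the logarithm of the radial function. Convexity of $K$ and concavity of the logarithm then show that $vLv$ is convex along flat pieces of the graph (Proposition~\ref{prop:key}). Applied to the concave envelope of $u_D$, this gives concavity. Applied to the concave envelope of $u_D-\delta\varphi$, where $\varphi$ is a bump function, it gives \eqref{eq:main}.

The comparison of a solution with its envelope is the method of \cite{ALL1997}, and the use of a different scale at each contact point is familiar from \cite{Kennington1985,ALL1997}. The measure above has the borderline exponent in the Borell--Brascamp--Lieb inequality \cite{Borell1975,BrascampLieb1976}, which suggested the argument but is not used in it. The closest earlier statement to Proposition~\ref{prop:key} is \cite[Theorem~4.2]{LiuShiZhang2026}. For $\alpha=1$ it gives $(vLv)_{ee}>0$ at a point where a smooth concave $v$ has $v_{ee}=0$, and the affine vector field in its proof is the infinitesimal form of the rescaling above. Proposition~\ref{prop:key} compares points at a finite distance and applies to nonsmooth envelopes; this is what makes continuation unnecessary. The only result about \eqref{eq:torsion} that we quote is the basic regularity of its solution.

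Section~2 recalls this regularity, and Section~3 proves the convexity inequality. Section~4 deduces concavity of $u_D$, and Section~5 completes the proof of Theorem~\ref{thm:main}.

\section{Variational formulation and regularity}\label{sec:weak}

From now on $D$ is a bounded convex domain and $N=n+1$. Let $H^{1/2}_0(D)$ be the closure of $C_c^\infty(D)$ in $H^{1/2}(\R^n)$. The weak solution, given by the Lax--Milgram theorem, is the unique $u_D\in H^{1/2}_0(D)$ such that
\[
 \cE(u_D,\zeta):=\frac{c_n}{2}\iint_{\R^n\times\R^n}
 \frac{(u_D(x)-u_D(y))(\zeta(x)-\zeta(y))}{|x-y|^{N}}\dd x\dd y
 =\int_D\zeta\dd x
\]
for all $\zeta\in H^{1/2}_0(D)$. Since $D$ is convex, $H^{1/2}_0(D)$ contains every function of $H^{1/2}(\R^n)$ that vanishes almost everywhere outside $D$: contract its support toward an interior point, and mollify. Thus $u_D$ is also the weak solution in the sense of Ros-Oton and Serra \cite{RosOtonSerra2014}. We use the following special case of their Propositions~1.1 and~1.4.

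\begin{theorem}[Ros-Oton--Serra]\label{thm:regularity}
In a bounded Lipschitz domain with a uniform exterior ball condition, and in particular in a bounded convex domain, the weak solution of \eqref{eq:torsion} belongs to $C^{1/2}(\R^n)$ and is $C^\infty$ in the interior.
\end{theorem}

If $f$ is bounded and continuous and $f(x+h)=f(x)+p\cdot h+O(|h|^2)$ as $h\to0$, then the principal value $Lf(x)$ exists, because the linear term is odd. We evaluate $L$ only at such points. Put
\[
 \cA=\{w\in C(\R^n)\cap C^2(D):\ w>0\text{ in }D,\ w=0\text{ in }D^c\}.
\]

\begin{lemma}\label{lem:classical}
One has $u_D\in\cA$, and $Lu_D(x)=1$ for every $x\in D$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:regularity}, the truncated integrals defining $Lu_D$ converge locally uniformly in $D$ to a continuous function. Multiplying them by $\zeta\in C_c^\infty(D)$, integrating and symmetrizing, we get $\int_D\zeta\,Lu_D=\cE(u_D,\zeta)=\int_D\zeta$. Hence $Lu_D=1$ in $D$. If $u_D\le0$ somewhere in $D$, its minimum over $\R^n$ would be attained at a point of $D$, and there $Lu_D\le0$. So $u_D>0$ in $D$.
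\end{proof}

\section{A convexity inequality on flat pieces of a concave graph}\label{sec:key}

Throughout this section we are given the following data.
\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=2.9em]
\item A function $v\in C(\R^n)$ that is concave on $\overline D$, positive in $D$, and zero in $D^c$.
\item Points $x_1,\dots,x_m\in\overline D$ and weights $\lambda_i>0$ with $\sum_i\lambda_i=1$ and $x_0:=\sum_i\lambda_ix_i\in D$.
\item An affine function $\ell$ with $\ell\ge v$ on $\overline D$ and $\ell(x_i)=v(x_i)$ for $1\le i\le m$, such that
\begin{equation}\label{eq:contact}
 (\ell-v)(x_i+h)=O(|h|^2)\qquad(h\to0)
\end{equation}
for every $i$ in $I:=\{i\in\{1,\dots,m\}:x_i\in D\}$.
\end{enumerate}
The function $\ell-v$ is convex and nonnegative on $\overline D$, so it vanishes at $x_0$ too. The points $P_i=(x_i,v(x_i))\in\R^N$ therefore satisfy
\begin{equation}\label{eq:barycenter}
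 P_0=\sum_{i=1}^m\lambda_iP_i,
 \qquad
 \sum_{i\in I}\lambda_iv(x_i)=v(x_0)>0.
\end{equation}
In particular, $I$ is not empty. For $j\in I$ and small $h$, convexity gives
\[
 0\le(\ell-v)(x_0+h)\le\lambda_j\,(\ell-v)(x_j+h/\lambda_j),
\]
so \eqref{eq:contact} also holds for $i=0$. Thus the expression
\begin{equation}\label{eq:J}
 \cJ[f]=\sum_{i\in I}\lambda_iv(x_i)\bigl(Lf(x_i)-Lf(x_0)\bigr),
\end{equation}
which is linear in $f$, is defined for $f=v$ as well as for $f\in\cA$ and $f\in C_c^\infty(D)$.

\subsection{The half-Laplacian in polar coordinates}

For $i\in I\cup\{0\}$, consider the convex bodies
\[
 K=\{(x,t):x\in\overline D,\ 0\le t\le v(x)\},
 \qquad
 K_i=\frac{K-P_i}{v(x_i)}.
\]
Each $K_i$ contains the origin. Its radial function is
\[
 \rho_i(\theta)=\max\{r\ge0:r\theta\in K_i\},
 \qquad \theta=(\theta',\theta_N)\in\Sn^n\subset\R^n\times\R.
\]
Let $p=\nabla\ell$, and let $\Sigma$ be the open hemisphere $\{\theta\in\Sn^n:\theta_N<p\cdot\theta'\}$. Since $v\le\ell$ on $\overline D$, we have $\rho_i=0$ outside $\overline\Sigma$. By \eqref{eq:contact}, we have $\rho_i>0$ on $\Sigma$.

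\begin{lemma}\label{lem:polar}
For every $i\in I$,
\begin{equation}\label{eq:polar}
 Lv(x_i)-Lv(x_0)
 =c_n\int_\Sigma\log\frac{\rho_0(\theta)}{\rho_i(\theta)}\,
 \frac{\mathrm{d}\theta}{|\theta'|^{N}},
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
For $j\in\{0,i\}$, put $f_j(h)=v(x_j+v(x_j)h)/v(x_j)$. The substitution $y=x_j+v(x_j)h$ gives
\[
 Lv(x_j)=c_n\,\PV\!\int_{\R^n}\frac{1-f_j(h)}{|h|^N}\dd h.
\]
By \eqref{eq:contact}, both $f_0$ and $f_i$ equal $1+p\cdot h+O(|h|^2)$. They are also bounded, so $|f_0-f_i|\,|h|^{-N}$ is integrable on $\R^n$.

Up to a null set, $K_j$ is $\{(h,t):-1<t<f_j(h)-1\}$. Hence the integrals in $t$ of $\mathbf 1_{K_0}-\mathbf 1_{K_i}$ and of its absolute value are $f_0-f_i$ and $|f_0-f_i|$, respectively. By Fubini's theorem,
\[
 Lv(x_i)-Lv(x_0)
 =c_n\int_{\R^n}\frac{f_0-f_i}{|h|^N}\dd h
 =c_n\int_{\R^N}\frac{\mathbf 1_{K_0}-\mathbf 1_{K_i}}{|h|^N}\dd h\dd t,
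\]
with absolute convergence. In polar coordinates $(h,t)=r\theta$, the measure $|h|^{-N}\dd h\dd t$ becomes $|\theta'|^{-N}r^{-1}\dd r\dd\theta$. Integration in $r$ from $\rho_i(\theta)$ to $\rho_0(\theta)$ gives \eqref{eq:polar}.
\end{proof}

\subsection{The convexity inequality}

\begin{proposition}\label{prop:key}
Under \textnormal{(H1)--(H3)}, one has $\cJ[v]\ge0$. If, in addition, $v\le\Lambda$ in $D$ and $v(x_i)\ge\Lambda^{-1}$ for $1\le i\le m$, then
\begin{equation}\label{eq:gain}
 \cJ[v]\ge\kappa\sum_{i=1}^m\lambda_i|P_i-P_0|^2,
\end{equation}
where $\kappa>0$ depends only on $D$ and $\Lambda$.
\end{proposition}

\begin{proof}
\emph{Nonnegativity.}
By \eqref{eq:barycenter}, the numbers $\mu_i=\lambda_iv(x_i)/v(x_0)$, $i\in I$, add up to $1$. Fix $\theta\in\Sigma$. The body $K$ contains $P_i+v(x_i)\rho_i(\theta)\theta$ for $i\in I$, and it contains $P_i$ for the other indices $1\le i\le m$. So it contains the combination of these points with weights $\lambda_i$, which is $P_0+v(x_0)\sum_{i\in I}\mu_i\rho_i(\theta)\theta$. This means that
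\begin{equation}\label{eq:radial}
 \rho_0\ge\sum_{i\in I}\mu_i\rho_i\qquad\text{on }\Sigma.
\end{equation}
All these radial functions are bounded by $R=\diam K/\min_{i\in I\cup\{0\}}v(x_i)$. Since $\log''\le-R^{-2}$ on $(0,R]$, Taylor's formula gives
\[
 \log\frac{\rho_0}{\rho_i}
 \ge\frac{\rho_0-\rho_i}{\rho_0}+\frac{(\rho_i-\rho_0)^2}{2R^2}.
\]
Multiply by $\lambda_iv(x_i)=v(x_0)\mu_i$ and sum over $I$. By \eqref{eq:radial}, the first terms on the right have a nonnegative sum. Lemma~\ref{lem:polar} and $|\theta'|\le1$ now yield
\begin{equation}\label{eq:L2}
 \cJ[v]\ge\frac{c_n}{2R^2}\sum_{i\in I}\lambda_iv(x_i)
 \|\rho_i-\rho_0\|_{L^2(\Sigma)}^2\ge0.
\end{equation}

\smallskip
\noindent\emph{The quadratic lower bound.}
Under the additional assumptions, $I=\{1,\dots,m\}$ and $v(x_0)\ge\Lambda^{-1}$. We recover $P_i$ from the volume $V_i$ and the first moment $M_i$ of $K_i$. If $b$ is the centroid of $K$, then for $0\le i\le m$,
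\[
 V_i=\frac1N\int_\Sigma\rho_i^N\dd\theta=\frac{|K|}{v(x_i)^{N}},
 \qquad
 M_i=\frac1{N+1}\int_\Sigma\rho_i^{N+1}\theta\dd\theta
 =\frac{|K|\,(b-P_i)}{v(x_i)^{N+1}}.
\]
Therefore
\begin{equation}\label{eq:recover}
 P_i=b-|K|^{1/N}V_i^{-1-1/N}M_i.
\end{equation}
Let $C$ denote constants depending only on $D$ and $\Lambda$. The body $K$ lies in $\overline D\times[0,\Lambda]$ and contains the cone with base $D\times\{0\}$ and vertex $P_0$. Hence $R\le C$ and $C^{-1}\le|K|\le C$, and so $V_i\ge C^{-1}$ and $|M_i|\le C$. In this range the right side of \eqref{eq:recover} is a Lipschitz function of $(V_i,M_i)$. Since $\rho_i\le R$, we obtain
\[
 |P_i-P_0|\le C\bigl(|V_i-V_0|+|M_i-M_0|\bigr)
 \le C\|\rho_i-\rho_0\|_{L^2(\Sigma)}.
\]
Inserting this in \eqref{eq:L2} proves \eqref{eq:gain}.
\end{proof}

\section{The concave envelope and concavity of the torsion function}\label{sec:envelope}

Let $w\in\cA$, and let $K$ be the convex hull of the compact set $\{(x,t):x\in\overline D,\ 0\le t\le w(x)\}$. The \emph{concave envelope} of $w$ is
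\[
 v(x)=\max\{t:(x,t)\in K\}\quad(x\in\overline D),
 \qquad v(x)=0\quad(x\notin\overline D).
\]
On $\overline D$ it is the least concave majorant of $w$, and it is upper semicontinuous because $K$ is compact. A convex combination of points of $\overline D$ lies in $D$ as soon as one point of $D$ has positive weight. Hence $v=0$ on $\partial D$. Being nonnegative and upper semicontinuous, $v$ is continuous at these points, and it is continuous in $D$ by concavity. Thus $v$ satisfies (H1).

\begin{lemma}\label{lem:envelope}
Suppose that $w\in\cA$ is not concave on $\overline D$. Let $v$ be its concave envelope, and let $B\subset D$ be an open set outside which $v=w$. Then there are points $x_1,\dots,x_m\in\overline B$, weights $\lambda_i$, and an affine function $\ell$ satisfying \textnormal{(H2)} and \textnormal{(H3)}, for which
\begin{equation}\label{eq:comparison}
 \cJ[w]>\cJ[v].
\end{equation}
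\end{lemma}

\begin{proof}
\emph{Choice of the points.}
The function $v-w$ attains a positive maximum over $\R^n$ at some $x_0\in B$. Let $\ell$ be an affine function with $\ell\ge v$ on $\overline D$ and $\ell(x_0)=v(x_0)$. Write $(x_0,v(x_0))$ as a convex combination $\sum_i\lambda_i(x_i,t_i)$ with $\lambda_i>0$, $x_i\in\overline D$ and $t_i\le w(x_i)$. Since $t_i\le w(x_i)\le v(x_i)\le\ell(x_i)$ and $\sum_i\lambda_it_i=\sum_i\lambda_i\ell(x_i)$, we have
\begin{equation}\label{eq:touch}
 w(x_i)=v(x_i)=\ell(x_i)\qquad(1\le i\le m).
\end{equation}

If $x_i\notin\overline B$, replace it by a point $x_0+s_i(x_i-x_0)\in\partial B$, where $0<s_i<1$; otherwise put $s_i=1$. Then $x_0$ is the convex combination of the new points with weights proportional to $\lambda_i/s_i$. Moreover, \eqref{eq:touch} still holds, because $\{x\in\overline D:v(x)=\ell(x)\}$ is convex and $v=w$ on $\partial B$. So we may assume that all $x_i$ lie in $\overline B$.

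For $i\in I$, the $C^2$ function $\ell-w$ has an interior minimum equal to $0$ at $x_i$. As $0\le\ell-v\le\ell-w$ in $D$, this gives \eqref{eq:contact}.

\smallskip
\noindent\emph{Comparison.}
For $i\in I$, the function $v-w$ has a global minimum at $x_i$, so $L(v-w)(x_i)\le0$. At $x_0$ it has a positive global maximum, and it vanishes in $D^c$, so $L(v-w)(x_0)>0$. Since $I$ is not empty, \eqref{eq:J} gives $\cJ[v-w]<0$.
\end{proof}

\begin{proposition}\label{prop:concave}
The torsion function $u_D$ is concave on $\overline D$.
\end{proposition}

\begin{proof}
Otherwise, Lemma~\ref{lem:envelope} with $w=u_D$ and $B=D$, together with Proposition~\ref{prop:key}, gives $\cJ[u_D]>\cJ[v]\ge0$. But $\cJ[u_D]=0$, because $Lu_D$ is constant in $D$.
\end{proof}

\section{Nondegeneracy and strict concavity}\label{sec:strict}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u=u_D$; it is smooth in $D$ by Theorem~\ref{thm:regularity}. Fix $x_*\in D$, a ball $B\Subset D$ centered at $x_*$, and a function $\varphi\in C_c^\infty(B)$ with $\varphi\ge0$ and $D^2\varphi(x_*)=-\mathrm{Id}$. We claim that
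\[
 w=u-\delta\varphi
\]
is concave on $\overline D$ for all small $\delta>0$.

Take $\delta$ so small that $w\ge u/2$, and hence $w\in\cA$. Suppose that $w$ is not concave, and let $v$ be its concave envelope. Proposition~\ref{prop:concave} gives $w\le v\le u$, so $v=w$ outside $B$. Let $x_i\in\overline B$ and $\lambda_i$ be given by Lemma~\ref{lem:envelope}. Since $u/2\le v\le u$, the estimate \eqref{eq:gain} holds with constants $\Lambda$ and $\kappa$ independent of $\delta$. Using $\cJ[u]=0$, we find
\begin{equation}\label{eq:lower}
 \kappa\sum_{i=1}^m\lambda_i|P_i-P_0|^2\le\cJ[v]<\cJ[w]=-\delta\cJ[\varphi].
\end{equation}

The function $G(x,t)=t\,L\varphi(x)$ is smooth on $\R^N$, because $L$ commutes with derivatives on $C_c^\infty(\R^n)$. Expand $G$ to first order at $P_0$. By \eqref{eq:barycenter}, the linear terms cancel in the weighted sum, and
\begin{equation}\label{eq:upper}
 |\cJ[\varphi]|=\Bigl|\sum_{i=1}^m\lambda_iG(P_i)-G(P_0)\Bigr|
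 \le C_\varphi\sum_{i=1}^m\lambda_i|P_i-P_0|^2.
\end{equation}
Here $C_\varphi$ is a bound for $\|D^2G\|$ on $\overline B\times[0,\Lambda]$, so it is independent of $\delta$. When $C_\varphi\delta\le\kappa$, the inequalities \eqref{eq:lower} and \eqref{eq:upper} contradict each other. This proves the claim.

For such $\delta$ we have $D^2w(x_*)\le0$, that is,
\[
 D^2u(x_*)\le-\delta\,\mathrm{Id}<0.
\]
As $x_*$ was arbitrary, \eqref{eq:main} follows. Finally, along any nondegenerate segment in $D$ the second derivative of $u$ is negative by \eqref{eq:main}, so $u$ is strictly concave there.
\end{proof}

\end{document}
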